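\documentclass[12pt]{article}

\usepackage[hmargin=1.2in,vmargin=1.2in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Sq}{\mathcal{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{MDS Self-Dual Codes beyond the Square-Root Barrier and Their Applications to Euclidean Hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Euclidean self-dual code of even length $n$ over $\F_q$ can exist only if $(-1)^{n/2}$ is a square. We prove that, for every odd prime power $q\geq Cn^{8/5}$, this condition is sufficient for the existence of a self-dual \emph{maximum distance separable} (MDS) code of length $n$. Here $C$ is an absolute constant, and the codes are generalized Reed-Solomon (GRS) codes. The best earlier result for all odd fields requires $q$ of order $n^2$, which is where Weil's bound for polynomials of degree about $n$ becomes trivial. The main case is $q\equiv 3\pmod 4$. There we show that the Paley tournament has a subtournament with all out-degrees even of every order $n\equiv 0,1\pmod 4$ up to a constant times $q^{5/8}$. As an application, we determine all possible dimensions of the Euclidean hull of a $q$-ary $[n,k]$-MDS code, for every $k$, in a range of the same order.
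\end{abstract}

\section{Introduction}

The Euclidean hull of a linear code $\C$ is the subcode $Hull_E(\C)=\C\cap\C^{\perp_E}$. For an $[n,k]$ code, its dimension lies between $0$ and $\min(k,n-k)$. Luo \emph{et al.} \cite{LCC} and Fang \emph{et al.} \cite{FFLZ} studied which of these values are attained by MDS codes, with entanglement-assisted quantum codes as their motivation. They obtained all or almost all values for several families of lengths, which come from subfields and from additive or multiplicative subgroups of the field.

For $q>3$, the dimension of the hull can always be lowered by rescaling coordinates (\cite{CMTQP,C23}). The real problem is therefore to make the hull large, and its extreme case is an older question: for which $q$ and $n$ is there an MDS self-dual code of length $n$ over $\F_q$? Grassl and Gulliver \cite{GG} constructed such codes for all even $n\leq q$ when $q$ is even. When $q$ is odd, $n$ must be even and $(-1)^{n/2}$ must be a square in $\F_q$. We call such lengths \emph{admissible}. Many families are known for odd $q$ (see \cite{JX,FF19,ZF,FLL} and their references), and for square $q$ they cover a positive proportion of all lengths. These constructions depend on the subfields and subgroups that happen to be available, and they give few lengths over a typical prime field.

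A second line of work asks how large $q$ must be in terms of $n$ when nothing is assumed about its arithmetic. Jin and Xing \cite{JX} gave an exponential bound for $q\equiv1\pmod 4$. Li and Zhou \cite{LZ} related the problem to induced subgraphs of Paley graphs and Paley tournaments, and counted these subgraphs for $n=o(q^{1/4})$. Very recently, Sikora \cite{S26} proved that every admissible length occurs if $q\geq16n^2$, and asymptotically if $q\geq(4+o(1))n^2$. The proof applies Weil's bound to polynomials of degree up to $n/2$, so it cannot go beyond lengths of order $\sqrt q$ (see \cite[Remark 4.5]{S26}).

In this paper we pass this barrier by a power of $q$. Our main result, Theorem \ref{main}, states that \emph{every admissible length $n$ occurs over every odd field of order $q\geq Cn^{8/5}$}. Table 1 compares it with the earlier bounds. The case $q\equiv1\pmod4$ has a short proof by positivity, so almost all of our work concerns $q\equiv3\pmod4$.

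\begin{table}[htbp]
\centering
\caption{Field sizes that suffice for an MDS self-dual code of admissible length $n$}
\medskip
\begin{tabular}{lll}
\hline
Reference & Fields & Sufficient size of $q$\\
\hline
\cite{JX} & $q\equiv1\pmod4$ & exponential in $n$\\
\cite{LZ} & $q$ odd & $q/n^4\to\infty$\\
\cite{S26} & $q$ odd & $16n^2$, and $(4+o(1))n^2$\\
Theorem \ref{main} & $q$ odd & $Cn^{8/5}$\\
\hline
\end{tabular}
\end{table}

For $q\equiv 3\pmod 4$ the proof has three steps. Firstly, we count suitable evaluation sets of all sizes together. Sikora and Kuc \cite{SK} expressed the generating function of such sets through products of complex numbers $1\pm\ii s$, and deduced upper bounds. We show that these products can be replaced by Taylor polynomials of degree about $n^2/q$. This gives an asymptotic formula in which Weil's bound is needed only for degrees far below $n$. Secondly, we use the nonnegativity of the coefficients to find an evaluation set whose size lies in a short prescribed interval. Finally, we correct the size exactly, by adding some members of a family of small evaluation sets that was reserved in advance. This last step is in the spirit of the absorbing method in combinatorics \cite{RRS}.

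Section 2 collects the facts we need about GRS codes, character sums and elementary symmetric functions. Section 3 contains the three steps and the main theorem. In Section 4 we determine the dimensions of Euclidean hulls of MDS codes, and in Section 5 we state what remains open.

\section{Preliminaries}

In what follows $q$ is an odd prime power and $\eta$ is the quadratic character of $\F_q$, with $\eta(0)=0$. Let $\mathbf a=(a_1,\ldots,a_n)$ have distinct entries in $\F_q$, and let $\mathbf v\in(\F_q^*)^n$. For $1\leq k\leq n$, the code
\[
GRS_k(\mathbf a,\mathbf v)=\{(v_1f(a_1),\ldots,v_nf(a_n)): f\in\F_q[x],\ \deg f<k\}
\]
is an $[n,k]$-MDS code. Appending the coefficient of $x^{k-1}$ in $f$ to each codeword gives the $[n+1,k]$-MDS code $GRS_k(\mathbf a,\mathbf v,\infty)$. If $G$ is a generator matrix of an $[n,k]$ code $\C$, then
\begin{equation}\label{gram}
\dim Hull_E(\C)=k-\operatorname{rank}(GG^{T}).
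\end{equation}
After a permutation of coordinates, a self-dual code has a generator matrix $(I\mid P)$ with $PP^T=-I$. Taking determinants shows that its length is admissible.

For $A\subseteq\F_q$, put
\[
\eta_A(x)=\prod_{a\in A}\eta(x-a).
\]
We call $A$ a \emph{square set} if $\eta_{A\setminus\{a\}}(a)=1$ for all $a\in A$. For $A=\{a_1,\ldots,a_n\}$, this says that all the elements $u_i=\prod_{j\neq i}(a_i-a_j)^{-1}$ are squares. Sets with at most one element are square sets. If $q\equiv3\pmod4$, the Paley tournament has an arc $a\to b$ when $\eta(b-a)=1$, and the square sets are exactly the sets that induce a subtournament with all out-degrees even. The out-degrees add up to $\binom{|A|}{2}$, so in this case
\begin{equation}\label{mod4}
|A|\equiv0\text{ or }1\pmod4\quad\text{for every square set }A.
\end{equation}

We call two sets $A$ and $B$ \emph{compatible} if $\eta_A=1$ on $B$ and $\eta_B=1$ on $A$. Compatible sets are disjoint, and a union of pairwise compatible square sets is a square set.

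Part (i) of the next lemma is the criterion of \cite{JX}.

\begin{lemma}\label{codes}
Let $\{a_1,\ldots,a_n\}$ be a square set, and choose $v_i$ with $v_i^2=u_i$.
\begin{description}
\item[(i)] For $1\leq k\leq n/2$, the code $GRS_k(\mathbf a,\mathbf v)$ is self-orthogonal.
\item[(ii)] If $n=2k-1$, the hull of $GRS_k(\mathbf a,\mathbf v,\infty)$ has dimension $k-1$.
\end{description}
\end{lemma}

\begin{proof}
By Lagrange interpolation, $\sum_iu_ia_i^j$ equals $0$ for $0\leq j\leq n-2$ and equals $1$ for $j=n-1$. Let $G$ be the generator matrix given by $1,x,\ldots,x^{k-1}$. In (i) we get $GG^T=0$. In (ii), the only nonzero entry of $GG^T$ is the last diagonal entry, which is $2$.
\end{proof}

\begin{lemma}[Weil's bound {\cite[Theorem 5.41]{LN}}]\label{weil}
For every nonempty $B\subseteq\F_q$, we have $|\sum_{x\in\F_q}\eta_B(x)|\leq(|B|-1)\sqrt q$.
\end{lemma}

Let $\Omega\subseteq\F_q$. For a function $\varepsilon$ on $\Omega$, let $\sigma_t(\varepsilon)$ be the $t$-th elementary symmetric function of its values. For $\psi:\Omega\to\{\pm1\}$ and $S\subseteq\Omega$, write $\psi(S)=\prod_{a\in S}\psi(a)$. Define
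\begin{equation}\label{Sigma}
\Sigma_\psi(t,w)=\sum_{\substack{T,W\subseteq\Omega\\|T|=t,\ |W|=w}}\psi(T)\psi(W)\prod_{a\in T}\eta_W(a)
=\sum_{\substack{W\subseteq\Omega\\|W|=w}}\psi(W)\,\sigma_t(\psi\eta_W).
\end{equation}
Only disjoint pairs $T,W$ contribute. The following expansion is the one used in \cite{LZ,S26}, with an additional factor $\psi$.

\begin{lemma}\label{expand}
We have $\Sigma_\psi(t,w)=\eta(-1)^{tw}\Sigma_\psi(w,t)$ and, as polynomials in $s$,
\[
\sum_{\substack{S\subseteq\Omega\\S\text{ a square set}}}\psi(S)(2s)^{|S|}=\sum_{t,w\geq0}\eta(-1)^{\binom t2}\Sigma_\psi(t,w)s^{t+w}.
\]
\end{lemma}

\begin{proof}
The first identity follows by exchanging $T$ and $W$. For the second, note that $\prod_{a\in S}(1+\eta_{S\setminus\{a\}}(a))$ is $2^{|S|}$ if $S$ is a square set, and $0$ otherwise. Expand this product as a sum over $T\subseteq S$, and put $W=S\setminus T$. Each pair $\{a,b\}\subseteq T$ contributes $\eta(a-b)\eta(b-a)=\eta(-1)$. So the term indexed by $T$ is $\eta(-1)^{\binom{|T|}2}\prod_{a\in T}\eta_W(a)$. Now multiply by $\psi(S)s^{|S|}$ and sum over $S$.
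\end{proof}

We need three estimates for elementary symmetric functions. Bounds like (i) appear in \cite{LZ,S26}. Truncations like (ii) are familiar from the study of limited independence \cite{GY}. Part (iii) reflects the classical location of the zeros of Krawtchouk polynomials.

\begin{lemma}\label{sym}
Let $|\Omega|=N\geq1$, let $\varepsilon:\Omega\to\{0,\pm1\}$, and put $M=\sum_a\varepsilon(a)$. Let $j\geq1$.
\begin{description}
\item[(i)] We have $|\sigma_j(\varepsilon)|\leq\big(e(|M|+\sqrt{jN})/j\big)^j$.
\item[(ii)] For every real $s\geq0$,
\[
\Big|\prod_{a\in\Omega}(1+\ii s\varepsilon(a))-\sum_{t<j}(\ii s)^t\sigma_t(\varepsilon)\Big|\leq e^{s^2N}\Big(\frac{es(|M|+\sqrt{jN})}{j}\Big)^j.
\]
\item[(iii)] If $j$ is even, then $\sigma_j(\varepsilon)\geq-(3e\sqrt{N/j})^j$.
\end{description}
\end{lemma}

\begin{proof}
Let $\phi(z)=\prod_a(1+\ii z\varepsilon(a))$. Since $|1+\ii z\varepsilon(a)|^2\leq1-2\varepsilon(a)\im z+|z|^2$, we have
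\[
|\phi(z)|\leq\exp\big(|M||\im z|+N|z|^2/2\big).
\]
Put $\rho=j/(|M|+\sqrt{jN})$. Then $N\rho\leq\sqrt{jN}$, so $\rho|M|+N\rho^2\leq j$. For real $\tau$ and $|z-\tau|=\rho$, it follows that $|\phi(z)|\leq\exp(j+N\tau^2)$. Cauchy's estimate gives
\[
|\phi^{(j)}(\tau)|/j!\leq e^{N\tau^2}(e/\rho)^j.
\]
Taking $\tau=0$ proves (i), and Taylor's formula with integral remainder proves (ii).

For (iii), we may replace $\varepsilon$ by $-\varepsilon$ and assume $M\geq0$. If $M\leq2\sqrt{jN}$, the claim follows from (i). Suppose $M>2\sqrt{jN}$, and let $N'$ be the number of nonzero values of $\varepsilon$. The polynomial $f(z)=\sum_t\sigma_tz^t$ satisfies $(1-z^2)f'=(M-N'z)f$, that is,
\[
(t+1)\sigma_{t+1}=M\sigma_t-(N'-t+1)\sigma_{t-1}.
\]
We claim that $t\sigma_t\geq\frac M2\sigma_{t-1}>0$ for $1\leq t\leq j$. This is clear for $t=1$. If it holds for some $t<j$, then $(t+1)\sigma_{t+1}\geq(M-2tN/M)\sigma_t\geq\frac M2\sigma_t$. Hence $\sigma_j>0$.
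\end{proof}

\section{Constructions}

By Lemma \ref{codes}, our task is to find square sets of a prescribed size. We will obtain them as unions of one large set and several small sets, all pairwise compatible. Compatibility restricts the available points and imposes sign conditions, and the following notion records both.

Let $\Omega$ be a nonempty subset of $\F_q$; we always write $N=|\Omega|$. Let $\X$ be a multiplicative group of functions $\Omega\to\{\pm1\}$ that contains the constant function $-1$. We say that $(\Omega,\X)$ is \emph{$K$-balanced} if
\[
\Big|\sum_{x\in\Omega}\psi(x)\eta_T(x)\Big|\leq\frac N{400}
\]
for all $\psi\in\X$ and all $T\subseteq\Omega$ with $|T|\leq K$, except when $T=\emptyset$ and $\psi=\pm1$. Let $\Sq(\Omega,\X)$ be the family of square sets $S\subseteq\Omega$ with $\psi(S)=1$ for all $\psi\in\X$. Its members have even size, because $-1\in\X$. Summing Lemma \ref{expand} over $\psi$ gives
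\begin{equation}\label{gf}
|\X|\sum_{S\in\Sq(\Omega,\X)}(2s)^{|S|}=\sum_{\psi\in\X}\sum_{t,w\geq0}\eta(-1)^{\binom t2}\Sigma_\psi(t,w)s^{t+w}.
\end{equation}

\subsection{Small Square Sets of Prescribed Sizes}

Let $Z_1,\ldots,Z_r$ be disjoint nonempty subsets of $\F_q$, where $r\geq0$, and let $Z$ be their union. We attach to them the pair
\begin{equation}\label{pair}
\Omega=\{x\in\F_q:\eta_{Z_j}(x)=1\text{ for }1\leq j\leq r\},\qquad
\X=\{\pm\eta_Y|_\Omega:Y\subseteq Z\}.
\end{equation}
Since $\Omega\cap Z=\emptyset$, the set $\X$ is a group. Its order is at most $2^{|Z|+1}$.

\begin{lemma}\label{balanced}
Suppose that $K\geq\max(1,|Z|)$ and $2^rK\leq\sqrt q/1600$. Then the pair \eqref{pair} is $K$-balanced and $N\geq q/2^{r+1}$. Every member of $\Sq(\Omega,\X)$ is compatible with every $Z_j$.
\end{lemma}

\begin{proof}
For $1\leq|B|\leq2K$, Lemma \ref{weil} gives
\begin{equation}\label{weil2}
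\Big|\sum_{x\notin Z}\eta_B(x)\Big|\leq(2K-1)\sqrt q+|Z|\leq2K\sqrt q\leq\frac q{800\cdot2^r}.
\end{equation}
For $J\subseteq\{1,\ldots,r\}$, put $Z_J=\bigcup_{j\in J}Z_j$. Outside $Z$, the indicator function of $\Omega$ is $2^{-r}\sum_J\eta_{Z_J}$. Thus, for $Y\subseteq Z$ and $T\subseteq\Omega$,
\[
\sum_{x\in\Omega}\eta_Y(x)\eta_T(x)=2^{-r}\sum_J\sum_{x\notin Z}\eta_{(Y\triangle Z_J)\cup T}(x).
\]
Taking $Y=T=\emptyset$ gives $N\geq q/2^r-2K\sqrt q\geq q/2^{r+1}$. Now let $|T|\leq K$. If none of the sets $(Y\triangle Z_J)\cup T$ is empty, then \eqref{weil2} bounds the sum by $N/400$. Otherwise $T=\emptyset$ and $Y=Z_J$ for some $J$. Then $\eta_Y=1$ on $\Omega$, which is the excepted case.

Finally, let $S\in\Sq(\Omega,\X)$. We have $\eta_{Z_j}=1$ on $S$ because $S\subseteq\Omega$. For $y\in Z$, the function $\psi(x)=\eta(y-x)$ lies in $\X$, so $\eta_S(y)=\psi(S)=1$.
\end{proof}

For small sizes, the terms of \eqref{gf} can be estimated one at a time. The next proof is the exchange argument of \cite{S26}, adapted to balanced pairs.

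\begin{lemma}\label{small}
Let $m$ be a positive multiple of $4$. Suppose that $(\Omega,\X)$ is $m$-balanced, $N\geq400^2m$ and $|\X|\leq2^m$. Then $\Sq(\Omega,\X)$ contains a set of size $m$.
\end{lemma}

\begin{proof}
Consider the coefficient of $s^m$ on the right side of \eqref{gf}. Each of the four terms with $\psi=\pm1$ and $t\in\{0,m\}$ equals $\binom Nm$. To bound any other term in absolute value, we may assume $t\geq w$ by Lemma \ref{expand}. For every $W$ in \eqref{Sigma}, the values of $\psi\eta_W$ then have a sum $M$ with $|M|\leq N/400$. Also $\sqrt{tN}\leq N/400$. Since $t\geq m/2$ and $e/200<1/64$, Lemma \ref{sym}(i) gives
\[
|\Sigma_\psi(t,w)|\leq\binom Nw\Big(\frac{eN}{200t}\Big)^t\leq\frac{N^m}{t!\,w!}\,8^{-m}.
\]
The sum of these bounds over $\psi$ and $t$ is at most $(N/2)^m/m!\leq\binom Nm$. So the coefficient is positive.
\end{proof}

\begin{lemma}\label{blocks}
Suppose that $r\geq1$, $K\geq2^{r+1}$ and $2^rK\leq\sqrt q/1600$. Then there are pairwise compatible square sets $Z_1,\ldots,Z_r$ with $|Z_1|=1$ and $|Z_j|=2^j$ for $2\leq j\leq r$. Every integer $d\equiv0,1\pmod4$ with $0\leq d<2^{r+1}$ is the size of a union of some of these sets.
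\end{lemma}

\begin{proof}
Take $Z_1=\{0\}$. Suppose that $Z_1,\ldots,Z_{j-1}$ have been chosen, where $2\leq j\leq r$. Their union has $2^j-3$ elements. By Lemma \ref{balanced}, their pair \eqref{pair} is $K$-balanced, hence $2^j$-balanced. It satisfies $|\X|\leq2^{2^j}$ and $N\geq q/2^r\geq400^2\cdot2^j$. Lemma \ref{small} gives a square set $Z_j$ of size $2^j$ that is compatible with the earlier sets. The last assertion follows from the binary expansion of $d$.
\end{proof}

\subsection{Large Square Sets of Approximately Prescribed Sizes}

In this subsection we assume that $q\equiv3\pmod4$. The next lemma is the key estimate. The sets that dominate its sum have size about $sN$, which may be much larger than $K$.

\begin{lemma}\label{key}
Let $K\geq8$ be even, and let $(\Omega,\X)$ be $K$-balanced with $|\X|\leq2^{K+1}$. If $s>0$ satisfies $sN\geq100K$ and $s^2N\leq K/2000$, then
\[
\bigg|\frac{|\X|}{(1+s)^N}\sum_{S\in\Sq(\Omega,\X)}(2s)^{|S|}-1\bigg|\leq e^{-K}.
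\]
\end{lemma}

\begin{proof}
Put $\mu=sN$. The hypotheses imply $s<10^{-5}$ and $K\leq N/100$. Let $W$ be a random subset of $\Omega$ that contains each point independently with probability $s/(1+s)$. For $\psi\in\X$, put $\varepsilon=\psi\eta_W$ and
\[
E_\psi=\E\Big[\psi(W)\prod_{a\in\Omega}(1+\ii s\varepsilon(a))\Big].
\]
We have $\eta(-1)^{\binom t2}=(-1)^{\binom t2}=\re((1-\ii)\ii^t)$. So \eqref{Sigma} and \eqref{gf} give
\begin{equation}\label{SK}
\frac{|\X|}{(1+s)^N}\sum_{S\in\Sq(\Omega,\X)}(2s)^{|S|}=\sum_{\psi\in\X}\re\big((1-\ii)E_\psi\big),
\end{equation}
which is a version of the identity of \cite{SK}. We will show that $E_1$ is close to $1$ and that every other $E_\psi$ is close to $0$. Fix $\psi$.

Let $a_1,\ldots,a_t\in\Omega$, where $0\leq t\leq K$, and let $T$ be the set of points that occur an odd number of times in this list. We claim that, for $\psi'\in\X$ with $(T,\psi')\neq(\emptyset,1)$,
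\begin{equation}\label{corr}
\big|\E[\psi'(W)\varepsilon(a_1)\cdots\varepsilon(a_t)]\big|\leq e^{-\mu/2}.
\end{equation}
Indeed, put $g(b)=\psi'(b)\prod_{j=1}^t\eta(a_j-b)$. Up to sign, the expectation is
\[
\E\prod_{b\in W}g(b)=\prod_{b\in\Omega}\frac{1+sg(b)}{1+s}.
\]
The function $g$ vanishes at $a_1,\ldots,a_t$ and equals $(-1)^t\psi'\eta_T$ elsewhere. Hence $\sum_bg(b)\leq N/400+K\leq N/80$. (If $T=\emptyset$ and $\psi'=-1$, then $t$ is even and $g\leq0$, so this bound still holds.) The product is therefore positive and at most $e^{\mu/80}(1+s)^{-N}\leq e^{-\mu/2}$, which proves \eqref{corr}.

Now apply Lemma \ref{sym}(ii) with $j=K$ to the product in $E_\psi$. If $\psi=1$, the term of degree $0$ contributes $1$. By \eqref{corr} with $\psi'=\psi$, all other terms of the Taylor polynomial together contribute at most
\begin{equation}\label{low}
e^{-\mu/2}\sum_{t<K}\frac{\mu^t}{t!}\leq\Big(\frac{e\mu}K\Big)^Ke^{-\mu/2}\leq e^{-2K}
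\end{equation}
in absolute value, because $\mu/K\geq100$.

To bound the remainder, put $M=\sum_a\varepsilon(a)$ and expand $M^K$. At most $(KN)^{K/2}$ lists of length $K$ contain every point an even number of times. For the other lists we use \eqref{corr} with $\psi'=1$. Thus
\[
\E M^K\leq(KN)^{K/2}+N^Ke^{-\mu/2}.
\]
Since $K$ is even, $(|M|+\sqrt{KN})^K\leq2^{K-1}(M^K+(KN)^{K/2})$. The expected absolute value of the remainder is therefore at most
\begin{equation}\label{rem}
e^{s^2N}\bigg(\Big(\frac{4e^2s^2N}K\Big)^{K/2}+\Big(\frac{2e\mu}K\Big)^Ke^{-\mu/2}\bigg)\leq2e^{-2K},
\end{equation}
where we used $s^2N/K\leq1/2000$ and $\mu/K\geq100$.

By \eqref{low} and \eqref{rem}, we have $|E_1-1|\leq3e^{-2K}$, and $|E_\psi|\leq3e^{-2K}$ for $\psi\neq1$. So the right side of \eqref{SK} differs from $1$ by at most $3\sqrt2\cdot2^{K+1}e^{-2K}$. This is at most $e^{-K}$ for $K\geq8$.
\end{proof}

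Lemma \ref{key} concerns real values of $s$ only, so it does not determine individual coefficients. We can still locate a nonzero coefficient, using a minorant with compactly supported Fourier transform in the manner of Selberg (see \cite[Chapter 1]{M94}).

\begin{lemma}\label{window}
There is an absolute constant $K_0\geq8$ with the following property. Let $N$ be an integer, let $K_0\leq K\leq m\leq N/2$, and put $p=m/N$. Suppose that $c_0,\ldots,c_N\geq0$ satisfy
\[
\bigg|\frac{\sum_jc_je^{jz}}{(1-p+pe^z)^N}-1\bigg|\leq e^{-K}\quad\text{for all real }z\text{ with }|z|\leq\tfrac12.
\]
Then $c_j>0$ for some $j$ with $|j-m|<51\sqrt{m/K}$.
\end{lemma}

\begin{proof}
Consider the entire functions
\[
\Phi(z)=\sum_jc_je^{(j-m)z},\qquad B(z)=e^{-mz}(1-p+pe^z)^N,\qquad R=\Phi-B.
\]
For real $|z|\leq\frac12$ we have $B(z)\leq\exp(m(e^z-1-z))\leq e^{mz^2}$, and so $|R(z)|\leq e^{-K+mz^2}$. Both $\Phi$ and $B$ are combinations of the functions $e^{(j-m)z}$ with nonnegative coefficients. Hence, for complex $z$ with $|\re z|\leq\frac12$,
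\[
|R(z)|\leq\Phi(\re z)+B(\re z)\leq3e^{m(\re z)^2}.
\]

Let $\theta_0=\frac14\sqrt{K/m}\leq\frac14$, and let $\theta$ be real with $|\theta|\leq\theta_0$. Apply the maximum principle to $\zeta\mapsto\prod_{l=0}^3R(\ii\theta+\ii^l\zeta)$ on the square $|\re\zeta|,|\im\zeta|\leq|\theta|$. On its boundary, all four arguments $\ii\theta+\ii^l\zeta$ have real part at most $|\theta|$ in absolute value, and at least one of them is real. Therefore $|R(\ii\theta)|^4\leq27e^{-K+4m\theta^2}$, which gives
\begin{equation}\label{Rsmall}
|R(\ii\theta)|\leq3e^{-K/6}\quad\text{for }|\theta|\leq\theta_0.
\end{equation}

Let
\[
h(x)=(1-x^2)\Big(\frac{\sin\pi x}{\pi x}\Big)^4.
\]
This function is bounded and integrable on $\mathbb R$, and entire of exponential type $4\pi$. By the Paley-Wiener theorem, $h(x)=\int H(\xi)e^{\ii\xi x}\,d\xi$ for a continuous function $H$ supported on $[-4\pi,4\pi]$. Moreover, $2\pi H(0)=\int h=\frac23-\frac1{2\pi^2}>0$. Put $L=4\pi/\theta_0=16\pi\sqrt{m/K}$. By \eqref{Rsmall},
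\begin{equation}\label{test}
\sum_jc_jh\Big(\frac{j-m}L\Big)=\int H(\xi)\Phi(\ii\xi/L)\,d\xi=\int H(\xi)B(\ii\xi/L)\,d\xi+O(e^{-K/6}),
\end{equation}
with an absolute implied constant.

Put $V=m(1-p)$ and $\lambda=L/\sqrt V$. Then $V\geq K/2$ and $16\pi\leq\lambda\sqrt K\leq16\sqrt2\,\pi$. The last integral in \eqref{test} is real and equals
\[
\lambda\int H(\lambda y)B(\ii y/\sqrt V)\,dy.
\]
Since $|B(\ii\theta)|^2=(1-4p(1-p)\sin^2(\theta/2))^N$, we have $|B(\ii y/\sqrt V)|\leq e^{-y^2/5}$ whenever $H(\lambda y)\neq0$. Along any sequence of parameters with $K\to\infty$, we have $\lambda\to0$ and $V\to\infty$. So $B(\ii y/\sqrt V)\to e^{-y^2/2}$, by the central limit theorem for the binomial distribution. By dominated convergence, the right side of \eqref{test} is $\lambda(\sqrt{2\pi}H(0)+o(1))$. It is therefore positive once $K$ exceeds an absolute constant. As $h(x)\leq0$ for $|x|\geq1$, some $c_j$ with $|j-m|<L$ is positive. Finally, $16\pi<51$.
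\end{proof}

\begin{lemma}\label{large}
Let $K\geq K_0$ be even, and let $(\Omega,\X)$ be $K$-balanced with $|\X|\leq2^{K+1}$. If $m\geq200K$ and $10^4m^2\leq KN$, then some $S\in\Sq(\Omega,\X)$ satisfies $\big||S|-m\big|<51\sqrt{m/K}$.
\end{lemma}

\begin{proof}
Put $p=m/N\leq10^{-6}$ and $s_0=p/(1-p)$. For real $|z|\leq\frac12$, the number $s=s_0e^z$ satisfies $m/2\leq sN\leq2m$. Hence $sN\geq100K$ and $s^2N\leq4m^2/N\leq K/2000$, so Lemma \ref{key} applies. Since $(1-p)(1+s)=1-p+pe^z$, its conclusion is the hypothesis of Lemma \ref{window} for
\[
c_j=|\X|(1-p)^N(2s_0)^j\cdot\big|\{S\in\Sq(\Omega,\X):|S|=j\}\big|.\qedhere
\]
\end{proof}

We already obtain MDS self-dual codes of closely spaced lengths up to order $q^{3/4}$.

\begin{theorem}\label{gaps}
Let $q\equiv3\pmod4$ be sufficiently large, and let $\sqrt q\leq m\leq q^{3/4}/5000$. Then there is a $q$-ary self-dual GRS code whose length $n$ satisfies $|n-m|<2550\,m^{1/2}q^{-1/4}$.
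\end{theorem}

\begin{proof}
Choose an even $K\geq K_0$ with $\sqrt q/2500\leq K\leq\sqrt q/1600$. By Lemma \ref{balanced} with $r=0$, the pair $(\F_q,\{\pm1\})$ is $K$-balanced. Lemma \ref{large} gives a square set of even size $n$ in the stated interval, and $n>0$ for large $q$. Now apply Lemma \ref{codes}(i) with $k=n/2$.
\end{proof}

\subsection{MDS Self-Dual Codes of All Admissible Lengths}

We now use the small sets of Lemma \ref{blocks} to remove the error in Lemma \ref{large}.

\begin{theorem}\label{tournament}
There is an absolute constant $C_1$ with the following property. If $q\equiv3\pmod4$, $n\geq1$ and $q\geq C_1n^{8/5}$, then $\F_q$ contains a square set of size $n$ if and only if $n\equiv0$ or $1\pmod4$.
\end{theorem}

\begin{proof}
The condition is necessary by \eqref{mod4}. Let $n\equiv0$ or $1\pmod4$. Let $K$ be the least even integer with $K\geq n^{3/5}$, let $r$ be the least integer with $2^r\geq51n^{1/5}$, and put $m=n-2^r$. Then $2^r<102n^{1/5}$. There is an absolute constant $n_0$ such that, for $n\geq n_0$,
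\[
\max(K_0,2^{r+1})\leq K\leq2n^{3/5}\quad\text{and}\quad m\geq200K.
\]

Suppose first that $n\geq n_0$ and $q\geq2\cdot10^{11}n^{8/5}$. Then
\begin{equation}\label{cond1}
2^rK\leq204n^{4/5}\leq\sqrt q/1600.
\end{equation}
Take $Z_1,\ldots,Z_r$ from Lemma \ref{blocks}, and let $(\Omega,\X)$ be their pair \eqref{pair}. Their union has $2^{r+1}-3\leq K$ elements, so $|\X|\leq2^{K+1}$. By Lemma \ref{balanced}, the pair is $K$-balanced and
\begin{equation}\label{cond2}
KN\geq\frac{Kq}{2^{r+1}}\geq\frac{n^{2/5}q}{204}\geq10^4n^2\geq10^4m^2.
\end{equation}
Lemma \ref{large} gives $S\in\Sq(\Omega,\X)$ with
\[
\big||S|-m\big|<51\sqrt{m/K}\leq51n^{1/5}\leq2^r.
\]
The size of $S$ is even, hence divisible by $4$ by \eqref{mod4}. Thus $d=n-|S|$ satisfies $0<d<2^{r+1}$ and $d\equiv0$ or $1\pmod4$. By Lemma \ref{blocks}, some of the sets $Z_j$ have total size $d$. By Lemma \ref{balanced}, they are compatible with $S$. Their union with $S$ is a square set of size $n$.

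For $n<n_0$, fix instead an integer $r\geq1$ with $2^{r+1}\geq n_0$, and put $K=2^{r+1}$. Once $q$ exceeds an absolute constant, Lemma \ref{blocks} alone gives a square set of size $n$. We choose $C_1$ large enough to cover both cases.
\end{proof}

When $q\equiv1\pmod4$, the expansion in Lemma \ref{expand} has no alternating signs. Large character sums then contribute positively, and the one-sided bound of Lemma \ref{sym}(iii) is enough.

\begin{lemma}\label{graph}
If $q\equiv1\pmod4$, $n\geq2$ is even and $q\geq20000n$, then $\F_q$ contains a square set of size $n$.
\end{lemma}

\begin{proof}
Take $\Omega=\F_q$ and $\psi=1$ in Lemma \ref{expand}. We must show that $\sum_{t+w=n}\Sigma_1(t,w)>0$. Multiplying all points by a nonsquare shows that $\Sigma_1(t,w)=0$ when $t$ and $w$ are odd. The terms with $t\in\{0,n\}$ contribute $2\binom qn$. In each remaining term $t$ and $w$ are even, and we may assume $t\geq w$ by symmetry. Since $3e\sqrt{n/q}<1/16$, Lemma \ref{sym}(iii) gives
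\[
\Sigma_1(t,w)\geq-\binom qw\big(3e\sqrt{q/t}\big)^t\geq-\frac{q^n}{t!\,w!}\big(3e\sqrt{n/q}\big)^t\geq-\frac{q^n}{t!\,w!}\,4^{-n}.
\]
These terms add up to at least $-(q/2)^n/n!\geq-\binom qn$.
\end{proof}

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $n\geq2$ be even, and let $q\geq Cn^{8/5}$ be an odd prime power. Then a $q$-ary MDS self-dual code of length $n$ exists if and only if $(-1)^{n/2}$ is a square in $\F_q$. When it exists, it can be taken to be a GRS code.
\end{theorem}

\begin{proof}
Necessity was shown in Section 2. Let $C=\max(C_1,20000)$, and let $n$ be admissible. A square set of size $n$ exists by Theorem \ref{tournament} if $q\equiv3\pmod4$, and by Lemma \ref{graph} if $q\equiv1\pmod4$. Apply Lemma \ref{codes}(i) with $k=n/2$.
\end{proof}

\begin{remark}\label{exponent}
The exponent $8/5$ comes from three requirements. Up to constants, the small sets must cover the error in Lemma \ref{large}, so $2^r\geq\sqrt{n/K}$. Weil's bound on $\Omega$ needs $2^rK\leq\sqrt q$, as in \eqref{cond1}. The Taylor expansion needs $2^rn^2\leq Kq$, as in \eqref{cond2}. All three are tight at $2^r=q^{1/8}$, $K=q^{3/8}$ and $n=q^{5/8}$.
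\end{remark}

\section{Applications to Euclidean Hulls}

We return to the problem studied in \cite{LCC,FFLZ}. The following known lemma reduces it to finding the largest possible hull.

\begin{lemma}[\cite{CMTQP,C23}]\label{lower}
Let $q>3$. If there is a $q$-ary $[n,k]$-MDS code whose Euclidean hull has dimension $\ell_0$, then there is one whose Euclidean hull has dimension $\ell$ for every $0\leq\ell\leq\ell_0$.
\end{lemma}

\begin{proof}
By \cite{CMTQP}, every linear code over $\F_q$ with $q>3$ can be turned into a code with zero hull by multiplying its coordinates by nonzero scalars. Do this one coordinate at a time. Each step preserves the MDS property and changes $GG^T$ by a matrix of rank at most one. By \eqref{gram}, every intermediate dimension occurs.
\end{proof}

\begin{theorem}\label{hulls}
There is an absolute constant $C'$ with the following property. Let $q\geq C'n^{8/5}$ be an odd prime power, $1\leq k\leq n-1$ and $0\leq\ell\leq\min(k,n-k)$. Then there is a $q$-ary $[n,k]$-MDS code $\C$ with $\dim Hull_E(\C)=\ell$, unless
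\[
q\equiv3\pmod4,\qquad n\equiv2\pmod4\qquad\text{and}\qquad\ell=k=n/2.
\]
In this exceptional case no such code exists.
\end{theorem}

\begin{proof}
The exceptional case asks for a self-dual code of a length that is not admissible. In the other cases, we may assume $k\leq n/2$ by duality. Take $C'=4C$, so that Theorem \ref{tournament} and Lemma \ref{graph} apply to all sizes up to $n+2$. By Lemma \ref{lower}, it suffices to attain the largest permitted value of $\ell$. We use the fact that shortening a self-orthogonal $[n+1,k+1]$-MDS code gives a self-orthogonal $[n,k]$-MDS code.

\textbf{(i)} Suppose that $n$ is admissible, or that $q\equiv3\pmod 4$ and $n\equiv1\pmod4$. There is a square set of size $n$, and Lemma \ref{codes}(i) gives $\ell=k$.

\textbf{(ii)} Suppose that $n+1$ is admissible. Then $n$ is odd, so $2(k+1)\leq n+1$. Lemma \ref{codes}(i) gives a self-orthogonal $[n+1,k+1]$-MDS code, and shortening gives $\ell=k$.

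\textbf{(iii)} The remaining case is $q\equiv3\pmod 4$ and $n\equiv2\pmod4$. If $k<n/2$, a square set of size $n+2$ gives a self-orthogonal $[n+2,k+2]$-MDS code. Shortening twice gives $\ell=k$. If $k=n/2$, a square set of size $n-1$ and Lemma \ref{codes}(ii) give $\ell=k-1$.
\end{proof}

\begin{remark}
The families in \cite{LCC,FFLZ} are explicit and include lengths of order $q$, but these lengths have special forms. Theorem \ref{hulls} covers a shorter range. Within that range it covers every length and every dimension over every odd field, including prime fields.
\end{remark}

\section{Conclusion}

We have shown that MDS self-dual codes of all admissible lengths up to a constant times $q^{5/8}$ exist over every field of odd order $q$, and we have determined the Euclidean hull dimensions of MDS codes in such a range. The only arithmetic input is Weil's bound, used for polynomials of degree much smaller than the length of the code.

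This does not settle the existence problem in full. For $q\equiv3\pmod4$, the count of square sets in a random tournament suggests that every admissible length up to a constant times $q$ should occur, and we have not proved this. Our estimate for the generating function stops at lengths of order $q^{3/4}$, and correcting the size exactly reduces the range to $q^{5/8}$ (Remark \ref{exponent}). Our constants are also large, and the proof gives no efficient way to find the evaluation sets. Reaching linear lengths for $q\equiv3\pmod4$ and constructing the codes in polynomial time remain open.

\end{document}
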